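# The critical stencil radius of the median filter on a random point cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** The median filter on $N$ random points in the $d$-dimensional torus repeatedly replaces the value at each point by the median of the values within distance $r$. We determine, up to a power of $\log N$, the radii for which it approximates mean curvature flow. The critical radius is $N^{-2/7}$ for $d=2$ and $N^{-1/(d+1)}$ for $d\ge3$. Above it, the scheme converges uniformly to the viscosity solution, even when the sampling error of one step is much larger than the motion being computed. Below it, the scheme is frozen for all time.

## 1. Introduction

Let $d\ge2$. Let $P_N$ consist of $N$ independent uniform points in $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, or let it be a Poisson process of intensity $N$. The *neighbours* of $p\in P_N$ are the points of $P_N$ at distance at most $r$ from $p$, including $p$ itself. The median filter is
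$$v_0=g,\qquad v_{k+1}(p)=\text{a median of the values of }v_k\text{ at the neighbours of }p .$$
If the median is not unique, any choice is allowed. On each level set this is majority dynamics on a random geometric graph, a fully discrete form of the Merriman–Bence–Osher (MBO) scheme [7, 18, 20]. With time step $h=c_dr^2$, where $c_d=\frac1{2(d+1)}$, it is meant to approximate the viscosity solution of
$$\partial_tv=\mathsf Mv:=|\nabla v|\operatorname{div}\frac{\nabla v}{|\nabla v|},\qquad v(\cdot,0)=g. \tag{1.1}$$

### Previous results

The best known result is due to Laux and Ullrich [17]. For Lipschitz $g$, they prove uniform convergence when $r\gg N^{-1/(d+2)}\log N$. They also prove convergence of the linear heat flow down to the connectivity radius $(\log N/N)^{1/d}$, and propose carrying that method over to the median filter.

For the graph MBO scheme built on the heat semigroup, Laux and Lelmi [16] prove convergence with time steps that decay like a power of $\log N$. Pinning for very small time steps is shown in [10]. A sharp threshold for that scheme is known on the square lattice [19]. Krämer and Laux [14] treat a continuous-time median filter without spatial discretization.

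For interfaces driven through random obstacles, see [5, 6] for pinning, [4] for the scaling of the critical force with sparse strong obstacles, and [8] for homogenization. Our problem belongs to a different regime, that of dense, weak, mean-zero disorder, which is described in physics by Larkin's theory [15, 9].

### The new result

Put
$$r_c=\begin{cases}N^{-2/7},&d=2,\\ N^{-1/(d+1)},&d\ge3.\end{cases}$$

**Theorem 1.** *There is $C=C(d)$ such that, for every deterministic sequence $r=r_N\to0$, the following holds almost surely for all continuous $g$.*

**(a) Convergence.** *If $r\ge r_c(\log N)^C$, then for every $T<\infty$,*
$$\max_{kh\le T}\ \max_{p\in P_N}|v_k(p)-v(p,kh)|\longrightarrow0,$$
*where $v$ is the viscosity solution of (1.1).*

**(b) Pinning.** *Let $\omega_g$ be the modulus of continuity of $g$. For all large $N$,*
$$\sup_{k\ge0}\ \max_{p\in P_N}|v_k(p)-g(p)|\le\omega_g(Cr/r_c).$$
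*In particular, if $r/r_c\to0$, there is no motion on any time scale.*

Thus a stencil needs about $r^{-3/2}$ points in the plane and about $r^{-1}$ points in higher dimensions, rather than the $r^{-2}$ of [17]. Convergence near the connectivity radius is impossible. The proof of (b) applies to any order of updating the points. We do not determine the behaviour inside the logarithmic window between the two regimes.

### The exponents and the method

The following heuristic is not used in the proofs. Measure lengths in units of $r$, so that the intensity is $n=Nr^d$. In one step, curvature moves an interface by about $r$, while the sampling error of a median is $n^{-1/2}$. These balance at $r=N^{-1/(d+2)}$, which is therefore the limit of pointwise consistency. For smaller $r$ the errors must cancel. But the sample is fixed, and the interface can adapt to it.

In the plane, the errors along a stretch of length $L$ average to $(nL)^{-1/2}$ and bend it by $n^{-1/2}L^{3/2}$. The bending reaches the stencil width at the Larkin length $L=n^{1/3}$, where the mean error is $n^{-2/3}$. Setting $r=n^{-2/3}$ gives $r=N^{-2/7}$. For $d\ge3$, the obstruction is the weight $1/n$ of a single vote.

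To prove (a), we reveal the heights of the sample points one dyadic scale at a time. This splits the noise into conditionally centred layers, each Lipschitz in the position of the interface. We build a corrector layer by layer and wavelength by wavelength (Sections 2–4), and use it as a barrier (Section 5). To prove (b), we construct small sets that can never be invaded. We use an energy argument in general (Section 6) and a stochastic control argument in the plane (Section 7).

## 2. A local model

### 2.1. Conventions

Lengths are now in units of $r$. In Sections 2–4, $n$ is any large number. Put
$$D=d-1,\quad \sigma=n^{-1/2},\quad\lambda=\log n,\quad\Lambda=\lambda^{7d+10},\quad t_0=\lceil\lambda^4\rceil,$$
$$(\gamma,F)=(\tfrac14,n^{-2/3})\ \text{ if }d=2,\qquad(\gamma,F)=(\tfrac12,n^{-1})\ \text{ if }d\ge3 .$$
Constants $c,C$ depend only on $d$ unless stated otherwise. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le\Lambda^CY$.

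An event is *likely* if its complement has probability at most $Ce^{-c\Lambda^2}$, uniformly in any parameters. We use three facts without comment.

- An intersection of $e^{C\Lambda}$ likely events is likely.
- By Markov's inequality, it is likely that a likely event remains likely after conditioning on a given σ-field.
- Azuma's inequality remains valid, up to constants and an additive $n^{-10}$, when the bounds on the increments are only likely. This requires that the number of increments and their second moments be at most $n^C$, and follows by truncating and recentring.

### 2.2. Averaging

Let $\bar n=\lceil n\rceil$ and $\mathbb X=(\bar n^{-10}\mathbb Z/\bar n\mathbb Z)^D$, a fine grid on a large torus. A moving interface is a real function $u(k,x)$ on $(\mathbb Z/\bar n^2\mathbb Z)\times\mathbb X$. We write $\|\cdot\|$ for the maximum norm.

Let $K$ be the average over $\{y\in\mathbb X:|y-x|\le1\}$. Set
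$$\mathcal Ku(k,\cdot)=Ku(k-1,\cdot),\qquad\mathcal L=I-\mathcal K,\qquad \operatorname{osc}_{k,x}u=\max_{|y-x|\le1}|u(k-1,y)-u(k,x)|,$$
and $\operatorname{osc}u=\max_{k,x}\operatorname{osc}_{k,x}u$.

The discrete ball contains a cube carrying a fixed fraction of its mass. Hence $|\hat K(\xi)|\le e^{-c\min(|\xi|^2,1)}$ on the centred fundamental domain of frequencies. Also $\bar n^{-D}\sum_\xi|\hat K(\xi)|^2\le C$ by Plancherel. Fourier inversion and Hoeffding's inequality give the standard random walk bounds, for $0\le t\le n$:
$$K^t(x,B(y,1))\le C(1+t)^{-D/2},\qquad K^t(x,B(x,\lambda\sqrt t)^c)\le Ce^{-c\lambda^2},\tag{2.1}$$
$$|K^tf(y)-K^tf(y')|\lesssim(1+t)^{-1/2}\|f\|\qquad(|y-y'|\le2).\tag{2.2}$$

Let $\mathcal S_t=\{K^tf:\|f\|\le n^2\}$. These classes decrease with $t$.

**Lemma 2.** *Let $t_0\le t\le n$. Let $Q$ be the product of a set of at most $3\lambda^6$ times and a ball of radius $2\lambda^4\sqrt t$. The restrictions to $Q$ of the functions in $\mathcal S_t$ can be covered by $e^\Lambda$ sets of diameter $e^{-\lambda^3}$.*

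*Proof.* Frequencies $|\xi|>\lambda^2/\sqrt t$ contribute at most $n^Ce^{-c\lambda^4}$. For the other frequencies, $|\xi\cdot(y-x)|\le2\lambda^6$ on the ball, where $x$ is its centre. Taylor expansion to degree $\lceil\lambda^7\rceil$ approximates their contribution within $e^{-\lambda^4}$. So the restrictions are bounded by $n^2$ and lie within $e^{-c\lambda^4}$ of a vector space of dimension $C\lambda^{7D+6}$. The volume bound on covering numbers finishes the proof. ∎

### 2.3. Revealing the heights

Take a Poisson process of intensity $n$ on $(\mathbb R/\bar n\mathbb Z)^D\times[-n^3,n^3]$. For a point $q$, let $y_q\in\mathbb X$ be its rounded horizontal position and $a_q^0$ its height. Put $\delta_j=2^{-j}$ and
$$a_q^j=a_q^{j-1}+\theta_{q,j}\quad(j\ge1),\qquad a_q=\lim_ja_q^j,$$
where the $\theta_{q,j}$ are independent and uniform on $[-\delta_j,\delta_j]$.

The *sample* consists of the points with their unrounded horizontal positions and final heights $a_q$. In the region $|a|\le n^3-1$ it is Poisson of intensity $n$, as is each intermediate configuration. Let $\mathcal F_j$ be generated by the initial process and the displacements up to index $j$, and let $\mathcal F_{-1}$ be trivial. Let $J$ be the largest integer with $n\delta_J\ge\Lambda^{10}$.

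Let $H_j$ be the distribution function of $a_q-a_q^j$. It is $\delta_j^{-1}$-Lipschitz, vanishes below $-\delta_j$, and equals $1$ above $\delta_j$. Put
$$\rho(y)=\sqrt{1-|y|^2},\qquad \nu=n\,\bar n^{-10D}\,\#\{y\in\mathbb X:|y|\le1\}\asymp n .$$
Define
$$S_j[u](k,x)=\frac1\nu\sum_{|y_q-x|\le1}\Big\{H_j\big(u(k-1,y_q)-a_q^j\big)-\frac12\sum_\pm H_j\big(u(k,x)\pm\rho(y_q-x)-a_q^j\big)\Big\}.$$
This is a smoothed vote at $(x,u(k,x))$ in favour of the region below $u(k-1,\cdot)$. Put $S_{-1}[u]=\mathbb ES_0[u]$ for fixed $u$, and $\eta_j=S_j-S_{j-1}$. Integrating over heights shows that, for $\|u\|\le n^3/2$,
$$S_{-1}[u]=-\mathcal Lu,\qquad S_J[u]=-\mathcal Lu+\sum_{j=0}^J\eta_j[u].\tag{2.3}$$

Call $q$ *$j$-active* for $(u,k,x)$ if $|y_q-x|\le1$ and $a^j_q$ is within $2\delta_j$ of one of the three heights
$$u(k-1,y_q),\qquad u(k,x)+\rho(y_q-x),\qquad u(k,x)-\rho(y_q-x).$$
For $j\ge0$, call $u$ *$j$-regular* if at most $100\nu\delta_j$ points are $j$-active at each $(k,x)$. Call $u$ *$(-1)$-regular* if $\operatorname{osc}u\le3$.

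**Lemma 3.** *Let $0\le j\le J$ and $0\le t\le n$, and let $u,u'$ be $\mathcal F_{j-1}$-measurable. It is likely that, if both are $(j-1)$-regular, then*
$$\|K^t\eta_j[u]\|\le\Lambda\sigma\delta_j^{1/2}(1+t)^{-\gamma},$$
$$\|K^t(\eta_j[u]-\eta_j[u'])\|\le\Lambda\sigma\delta_j^{-1/2}(1+t)^{-\gamma}\|u-u'\|.$$

*Proof.* Let $j\ge1$ and condition on $\mathcal F_{j-1}$. The contributions of the points to $\eta_j[u](k,x)$ are independent and centred. Each is bounded by $C/n$, is $C/(n\delta_j)$-Lipschitz in $u$, and vanishes unless the point is $(j-1)$-active. So the contribution of $q$ to $K^t\eta_j[u](k,x)$ is bounded by
$$c_q=\frac Cn\sum_{x'}K^t(x,x')\,\mathbf 1\{q\text{ is }(j-1)\text{-active for }(u,k,x')\}.$$
Regularity gives $\sum_qc_q\le C\delta_j$, and (2.1) gives $\max_qc_q\le Cn^{-1}(1+t)^{-2\gamma}$. Hence $\sum_qc_q^2\le C\sigma^2\delta_j(1+t)^{-2\gamma}$, and Hoeffding's inequality proves the first bound. For the second, use the points active for $u$ or $u'$, and multiply $c_q$ by $\|u-u'\|/\delta_j$.

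For $j=0$, only points with $|y_q-x|\le1$ and $|a_q^0-u(k,x)|\le4$ contribute at $(k,x)$. The same computation applies with sums replaced by integrals against the intensity, using Bernstein's inequality for Poisson sums. ∎

The next lemma relates $S_J$ to the true vote.

**Lemma 4.** *Fix $\omega\in[n^{-1/3},1/10]$ and put $\beta=C(\omega^3+\delta_J)$. The following is likely. Let $u$ be any $J$-regular function and $p$ any sample point, with $\|u\|,|a_p|\le n^3/2$. Suppose that $\operatorname{osc}_{k,x}u\le\omega$ at $x=y_p$, and put $E=\{q:a_q\le u(k-1,y_q)\}$.*

1. *If $S_J[u](k,x)<-\beta$ and $a_p>u(k,x)$, then fewer than half of the neighbours of $p$ lie in $E$.*
2. *If $S_J[u](k,x)>\beta$ and $a_p\le u(k,x)$, then more than half of the neighbours of $p$ lie in $E$.*

*Proof.* We use Chernoff bounds for balls, spherical caps, shells and cylindrical rings. They hold uniformly in position, by inner and outer approximation with $n^C$ sets. Rounding affects only points within $C\bar n^{-10}$ of the unit sphere around $p$, and there are $O(\Lambda^2)$ of these.

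Let $V$ be the number of neighbours of $p$ in $E$ minus half the number of neighbours. Put $z=u(k,x)$. If $a_p\ge z+2\omega$, the neighbours in $E$ lie below height $a_p-\omega$, apart from rounding. So $V\le-cn\omega+C\Lambda\sqrt n<0$. Likewise $V>0$ if $a_p\le z-2\omega$.

Now let $|a_p-z|<2\omega$, and define
$$\tilde V(b)=\sum_{|y_q-x|\le1}\Big\{\mathbf 1\{q\in E\}-\frac12\sum_\pm\mathbf 1\{a_q\le b\pm\rho(y_q-x)\}\Big\}.$$
This is nonincreasing in $b$. Only $J$-active points contribute to $\tilde V(z)-\nu S_J[u](k,x)$, so this difference is $O(n\delta_J)$.

Apart from rounding, a point contributes equally to $V$ and $\tilde V(a_p)$ unless $\rho(y_q-x)\le|a_q-a_p|\le3\omega$. Such points lie in a ring of volume $O(\omega^3)$. Hence $|V-\tilde V(a_p)|\le Cn\omega^3+C\Lambda^2$. Both claims follow. ∎

## 3. Correcting the noise at the scale of the stencil

We need to evaluate a layer of noise on an interface that depends weakly on that layer. The next lemma adapts the dyadic argument of Bousquet, Klochkov and Zhivotovskiy [3], which builds on work of Feldman and Vondrák.

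**Lemma 5.** *Let $\theta_1,\dots,\theta_m$ be independent, with $m\le n^2$. Let $\xi_q(\theta_q,u)$ be centred for each fixed $u$ and $\mathsf L$-Lipschitz in $u$. Let $U=U(\theta)$ always satisfy $\|U-u_0\|\le a\le1$, where $u_0$ is deterministic. Suppose that, for each $q$, it is likely that resampling $\theta_q$ changes $U$ by at most $b$, where $b\ge1/n$. Then it is likely that*
$$\Big|\sum_q\big(\xi_q(\theta_q,U)-\xi_q(\theta_q,u_0)\big)\Big|\lesssim\mathsf L(a\sqrt m+bm).$$

*Proof.* Pad with zeros so that $m$ is a power of two. Fix an independent copy $\theta'$. For a dyadic block $B$ of indices, let $U^B$ be $U$ with $\theta_B$ replaced by $\theta'_B$.

Let $B'$ be the parent of $B$. Each coordinate of $U^B$ and of $U^{B'}$ has the same expectation over the variables indexed by $B'\setminus B$. The increments of the corresponding Doob martingales are likely at most $2b$. By Azuma's inequality, it is likely that $\|U^B-U^{B'}\|\lesssim b\sqrt{|B|}$.

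Both functions are independent of $\theta_B$. Hoeffding's inequality therefore makes it likely that
$$\Big|\sum_{q\in B}\big(\xi_q(\theta_q,U^B)-\xi_q(\theta_q,U^{B'})\big)\Big|\lesssim\mathsf Lb|B|.$$
The sum of these bounds over all blocks is $\tilde O(\mathsf Lbm)$.

It remains to treat the two ends of this telescoping sum. Replacing $U$ by $U^{\{q\}}$ in the $q$-th term costs at most $\mathsf Lbm$ in total. The fully resampled function is independent of $\theta$, so replacing it by $u_0$ costs $\tilde O(\mathsf La\sqrt m)$ by Hoeffding's inequality. ∎

Fix a deterministic $\varphi$ with $\|\varphi\|\le1$. Call $s$ *admissible* if $s\in\varphi+\mathcal S_{t_0}$ and $\operatorname{osc}s\le3$. With $G=\sum_{0\le t<t_0}\mathcal K^t$, define
$$U_{-1}[s]=s,\qquad\zeta_j[s]=\eta_j[U_{j-1}[s]],\qquad U_j[s]=U_{j-1}[s]+G\zeta_j[s].$$
Put $Z_j=\sum_{l=0}^j\zeta_l$ and $Z_{-1}=0$. The maps $U_j$ and $Z_j$ are $\mathcal F_j$-measurable.

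**Net principle.** The value of $U_j[s]$, $\zeta_j[s]$ or $\eta_j[U_J[s]]$ at $(k,x)$ depends only on $s$ within distance $\lambda^6$ in space and time. It is likely that there are at most $n^C$ sample points. Each $\eta_j$ is then $n^C$-Lipschitz, so these values are $e^{C\lambda^2}$-Lipschitz in $s$. By (2.1), after applying $K^t$ they still depend, up to an error $n^{-20}$, only on $s$ in a set $Q$ as in Lemma 2.

Suppose a bound on such a value is likely for each fixed $s$ in a given subset of a translate of $\mathcal S_t$. By Lemma 2, it is then likely for all these $s$ simultaneously, up to an additive $n^{-10}$. The same holds for pairs. For Lipschitz bounds we apply this, for each dyadic $e\in[n^{-3},4n^2]$, to the pairs at distance at most $e$.

**Lemma 6.** *It is likely that, for all admissible $s,s'$ and all $0\le j\le J$:*

1. *$U_j[s]$ is $j$-regular, and $\|\zeta_j[s]\|\le2\Lambda\sigma\delta_j^{1/2}$;*
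2. *$\|U_j[s]-U_j[s']\|\le4\|s-s'\|+n^{-2}$;*
3. *$\|\eta_j[U_J[s]]-\zeta_j[s]\|\lesssim1/n$.*

*Consequently,*
$$\|U_J[s]-s\|\lesssim\sigma,\qquad S_J[U_J[s]]=-\mathcal Ls+\mathcal K^{t_0}Z_J[s]+\tilde O(1/n).\tag{3.1}$$

*Proof.* First fix $s$ and $s'$. All bounds below hold on likely events. Put $\kappa_j=t_0\Lambda(n\delta_j)^{-1/2}$, so that $\sum_{j\le J}\kappa_j\le\Lambda^{-3}$.

*Step 1: regularity.* We argue by induction on $j$. If $U_{j-1}$ is $(j-1)$-regular, Lemma 3 gives
$$\|\zeta_j\|\le\Lambda\sigma\delta_j^{1/2},\qquad\|U_j-U_{j-1}\|\le\kappa_j\delta_j .$$
We claim that, for every $(k,x)$ and every interval $I$ of length $\delta_j$,
$$\#\{q:|y_q-x|\le1,\ a_q^j-U_j(k-1,y_q)\in I\}\le M_j\nu\delta_j,\tag{3.2}$$
where $M_0=4$ and $M_j=(1+4\kappa_j)M_{j-1}\le5$.

For $j=0$, the counted points have $a_q^0-s(k-1,y_q)$ in an interval of length $3$ with integer endpoints. Chernoff's bound applies.

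For $j\ge1$, they have $a_q^j-U_{j-1}(k-1,y_q)$ in an interval $I'$ of length $(1+3\kappa_j)\delta_j$, taken from a fixed family of $n^C$ intervals. Given $\mathcal F_{j-1}$, the expected number of points with this property is
$$\int_{I'}\frac{\#\{q:|y_q-x|\le1,\ |a_q^{j-1}-U_{j-1}(k-1,y_q)-b|\le\delta_j\}}{2\delta_j}\,db\le M_{j-1}\nu|I'|.$$
Chernoff's bound now gives (3.2).

Finally, for each sign and uniformly in $z$, at most $8\nu\delta_j$ points with $|y_q-x|\le1$ have $a^j_q$ within $3\delta_j$ of $z\pm\rho(y_q-x)$. This is a Chernoff bound for the Poisson process at level $j$.

So $U_j$ is $j$-regular with room to spare: the count is at most $50\nu\delta_j$ even with $3\delta_j$ in place of $2\delta_j$.

*Step 2: dependence on $s$.* By Lemma 3, passing from $j-1$ to $j$ multiplies $\|U_{j-1}[s]-U_{j-1}[s']\|$ by at most $1+\kappa_j$. The product of these factors is at most $2$.

*Step 3: the influence of one point.* Resample one displacement $\theta_{q,j}$, and call the resulting functions $\tilde U_i$. Each map $\eta_i$ changes by at most $C/n$, uniformly in its argument. Step 1 applies to the resampled system. Since only one point has moved, $\tilde U_i$ is also $i$-regular for the original system.

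For $i>j$, Lemma 3 applies with the resampled variable added to $\mathcal F_{i-1}$. Thus $e_i=\|U_i-\tilde U_i\|$ satisfies
$$e_j\le Ct_0/n,\qquad e_i\le(1+\kappa_i)e_{i-1}+Ct_0/n .$$
Hence $e_J\lesssim1/n$. The same argument, with $j=0$, applies when the initial position of one point in a fixed region is resampled uniformly in that region.

*Step 4: the residual.* Fix $(k,x)$ and $j\ge1$. By Step 1,
$$\|U_J-U_{j-1}\|\le a:=4t_0\Lambda\sigma\delta_j^{1/2}\le\delta_j .$$
Clip $U_J$ so that this holds always. For $u$ within $a$ of $U_{j-1}$, the only points contributing to $\eta_j[u](k,x)$ are the $m\le Cn\delta_j$ points that are $(j-1)$-active for $U_{j-1}$.

Condition on everything except their displacements $\theta_{q,j}$. Apply Lemma 5 with $u_0=U_{j-1}$, $\mathsf L=C/(n\delta_j)$, and $b=\tilde O(1/n)$ from Step 3. Both $\mathsf La\sqrt m$ and $\mathsf Lbm$ are $\tilde O(1/n)$, which proves (3).

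For $j=0$, consider the region $|y_q-x|\le1$, $|a_q^0-s(k,x)|\le6$. Condition on the number $m$ of initial points in it, and on everything except their initial positions. These positions are independent and uniform. For $\|u-s\|\le1$, the quantity $\eta_0[u](k,x)$ is a sum of $m$ centred terms plus
$$(m/\mathbb Em-1)\,S_{-1}[u](k,x).$$
Lemma 5 handles the sum as before. The extra term changes by $\tilde O(\sigma)\|U_J-s\|=\tilde O(1/n)$.

*Step 5: uniformity.* The net principle gives (1)–(3) for all admissible functions. For regularity it uses the spare room in Step 1. Since $U_J=s+GZ_J$ and $\mathcal LG=I-\mathcal K^{t_0}$, (3.1) follows from (2.3). ∎

## 4. Correcting the noise at larger scales

**Lemma 7.** *Let $V$ be an $\mathcal F_{j-1}$-measurable function and let $t_0\le t\le n$. It is likely that, for all $W,W'\in\mathcal S_t$ with $V+W$ and $V+W'$ admissible,*
$$\|K^t\zeta_j[V+W]\|\le\Lambda^2\sigma\delta_j^{1/2}t^{-\gamma},\tag{4.1}$$
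$$\|K^t(\zeta_j[V+W]-\zeta_j[V+W'])\|\le\Lambda^2\sigma\delta_j^{-1/2}t^{-\gamma}\big(\|W-W'\|+n^{-2}\big).\tag{4.2}$$

*Proof.* Parts (1) and (2) of Lemma 6 at index $j-1$ form a likely event in $\mathcal F_{j-1}$. For $j=0$ nothing is needed. Condition on $\mathcal F_{j-1}$. For fixed $W,W'$, apply Lemma 3 to $U_{j-1}[V+W]$ and $U_{j-1}[V+W']$. Then apply the net principle. ∎

Since these bounds are simultaneous, $W$ and $W'$ may depend on the whole sample. We can now prove the main estimate.

**Proposition 8.** *For every deterministic $\varphi$ with $\|\varphi\|\le1$, it is likely that there is a $J$-regular $u$ with*
$$\|u-\varphi\|\le C/\Lambda,\qquad\operatorname{osc}(u-\varphi)\lesssim n^{-1/3},\qquad\|S_J[u]+\mathcal L\varphi\|\lesssim F .$$

*Proof. Step 1: construction.* Put
$$t_i=2^it_0,\qquad\Pi_i=\mathcal K^{t_i},\qquad G_i=\sum_{0\le t<t_i}\mathcal K^t\,\Pi_i .$$
Then $\mathcal LG_i=\Pi_i-\Pi_{i+1}$ and $\|G_if\|\le t_i\|\Pi_if\|$. For $0\le j\le J$, let $T_j=t_{I_j}$ be the largest $t_i$ with
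$$\sigma\delta_j^{-1/2}t_i^{1-\gamma}\le\Lambda^{-3}.\tag{4.3}$$
It exists because $n\delta_j\ge\Lambda^{10}$, and it is nonincreasing in $j$. Since $T_j^{1-\gamma}\le\sqrt n$, we have
$$T_j\le n,\qquad\sigma^2T_j^{1-2\gamma}\le F.\tag{4.4}$$

Start with $s_{-1}=\varphi$. Given $s_{j-1}$, put
$$E_j(w)=Z_j[s_{j-1}+w]-Z_{j-1}[s_{j-1}].$$
For $i=I_j-1,\dots,0$, in this order, define
$$w_{j,i}=G_iE_j(w_{j,>i}),\qquad\text{where }w_{j,>i}=\sum_{i<i'<I_j}w_{j,i'} .$$
Then set $w_j=\sum_iw_{j,i}$ and $s_j=s_{j-1}+w_j$. Each $s_j$ is $\mathcal F_j$-measurable.

We work on the likely event on which Lemma 6 holds, and Lemma 7 holds for every $j$ with $V=s_{j-1}$ and every $t_i\le n$. The rest of the proof is deterministic.

We show, by induction in the order of construction, that
$$\|w_{j,i}\|\le2\Lambda^2\sigma\delta_j^{1/2}t_i^{1-\gamma},\qquad w_{j,i}=K^{t_i}f\ \text{ for some }\|f\|\le n.\tag{4.5}$$
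By (4.3), the terms with first index $j$ that satisfy (4.5) have total norm at most $C\delta_j/\Lambda$. Thus $\varphi$ plus any sum of such terms is admissible. Moreover, a sum of terms with second index at least $i$ lies in $\mathcal S_{t_i}$.

*Step 2: fine scales can be deleted.* Fix $l$. Let $W$ be a sum of distinct terms $w_{j',i'}$ that satisfy (4.5) and have $j'\ge l$. Let $W_{>i}$ be the part with $i'>i$.

The terms with a given $i'$ have total norm at most $C\Lambda^2\sigma\delta_l^{1/2}t_{i'}^{1-\gamma}$. Remove these groups one at a time, for $i'=0,\dots,i$. At each removal, use $\|\Pi_if\|\le\|\Pi_{i'}f\|$ and apply (4.2) with $t=t_{i'}$. The powers of $\delta_l$ cancel, and we obtain
$$\big\|\Pi_i\big(\zeta_l[s_{l-1}+W]-\zeta_l[s_{l-1}+W_{>i}]\big)\big\|\le C\Lambda^4\sigma^2\sum_{i'\le i}t_{i'}^{1-2\gamma}\le C\lambda\Lambda^4\sigma^2t_i^{1-2\gamma}.\tag{4.6}$$

*Step 3: the induction.* Let $w$ be a sum of terms $w_{j,i'}$ for which (4.5) is already known, and let $i\le I_j$. Write
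$$E_j(w)=\zeta_j[s_{j-1}+w]+\sum_{l<j}\big(\zeta_l[s_{j-1}+w]-\zeta_l[s_{j-1}]\big).$$
In each $\zeta_l$, write the argument as $s_{l-1}+W$ and replace $W$ by $W_{>i}$. By (4.6) and (4.3), this changes $\Pi_iE_j(w)$ by at most
$$C\lambda^2\Lambda^4\sigma^2t_i^{1-2\gamma}\le C\lambda^2\Lambda\,\sigma\delta_j^{1/2}t_i^{-\gamma}.$$
After the replacement, (4.1) bounds the first term. In each difference, the two arguments are within $C\delta_j/\Lambda$ of each other. So (4.2) bounds the sum of the differences by
$$\sum_{l<j}\Lambda^2\sigma\delta_l^{-1/2}t_i^{-\gamma}\cdot C\delta_j/\Lambda\le C\Lambda\,\sigma\delta_j^{1/2}t_i^{-\gamma}.$$
Altogether,
$$\|\Pi_iE_j(w)\|\le2\Lambda^2\sigma\delta_j^{1/2}t_i^{-\gamma}.\tag{4.7}$$
Taking $w=w_{j,>i}$ gives the first part of (4.5). The second part holds because $\|E_j(w)\|\le1$ by Lemma 6 and $t_i\le n$.

*Step 4: the residual.* The definition of $w_j$ gives
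$$\mathcal Lw_j-\Pi_0E_j(w_j)=-\Pi_{I_j}E_j(w_j)+\sum_{i<I_j}(\Pi_i-\Pi_{i+1})\big(E_j(w_{j,>i})-E_j(w_j)\big).$$
By maximality of $T_j$, we have $\delta_j^{1/2}\le2\Lambda^3\sigma T_j^{1-\gamma}$. So the first term is $\tilde O(F)$, by (4.7) and (4.4).

In the $i$-th summand, the two arguments of each $\zeta_l$ coincide once the scales $i'\le i$ are deleted. So this summand is $\tilde O(F)$, by (4.6) and (4.4).

Since $\sum_jE_j(w_j)=Z_J[s_J]$, summing over $j$ yields
$$\mathcal Ls_J=\mathcal L\varphi+\mathcal K^{t_0}Z_J[s_J]+\tilde O(F).$$
Put $u=U_J[s_J]$. By (3.1), $S_J[u]=-\mathcal L\varphi+\tilde O(F)$ and $\|u-\varphi\|\le C/\Lambda$.

*Step 5: the oscillation.* For any $w$,
$$\operatorname{osc}w\le\|\mathcal Lw\|+\max_{k,\ |y-y'|\le2}|w(k,y)-w(k,y')|.$$
By (2.2), (4.7) and (4.4),
$$\operatorname{osc}w_{j,i}\lesssim t_i^{1/2}\,\sigma t_i^{-\gamma}\le\sqrt F\le n^{-1/3}.$$
Together with $\|u-s_J\|\lesssim\sigma$, this finishes the proof. ∎

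## 5. Proof of Theorem 1(a)

Let $n=Nr^d$. Then $r/F=(r/r_c)^{7/3}$ for $d=2$, and $r/F=(r/r_c)^{d+1}$ for $d\ge3$. Under the hypothesis of (a), $\log n\asymp\log N$. We choose the exponent $C$ in the theorem so large that the errors $\tilde O(F)$ below are $o(r)$. Put
$$\varrho=\max(1/\lambda,\sqrt r),\qquad R=\lceil(\varrho/r)^{1/2}\rceil .$$
Then $R\to\infty$, $rR^2\sim\varrho\to0$, and $1/\Lambda=o(\varrho)$.

### 5.1. Barriers

A *frame* is a choice of origin and orthonormal basis. It gives local coordinates $(y_q,a_q)$ in units of $r$, with $y_q$ rounded as before.

Fix a rational symmetric $D\times D$ matrix $B$, and rationals $b>\operatorname{tr}B$ and $\tau>0$. Constants in this subsection may depend on them. Let
$$\varphi(k,y)=r\big(\tfrac12y\cdot By+c_dbk\big)-\tau\varrho\qquad(-R^2\le k\le0,\ |y|\le R+2),$$
and let $\varphi=0$ elsewhere. Then $\|\varphi\|\le1$ for large $N$.

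The average of $y_1^2$ over the unit ball of $\mathbb R^D$ is $2c_d$. So, for $-R^2<k\le0$ and $|x|\le R$,
$$\mathcal L\varphi(k,x)=c_dr\,(b-\operatorname{tr}B+o(1)),\qquad\operatorname{osc}_{k,x}\varphi\le C\sqrt r .$$
Apply Proposition 8, and then Lemma 4 with $\omega=C\sqrt r+\tilde O(n^{-1/3})$, for which $\beta=o(r)$. It is likely that there is $u=\varphi+O(1/\Lambda)$ with the following property.

> **(B)** If $-R^2<k\le0$, $|y_p|\le R$ and $u(k,y_p)<a_p\le2$, then fewer than half of the neighbours $q$ of $p$ satisfy $a_q\le u(k-1,y_q)$.

The existence of such a $u$ depends only on the sample in a box of macroscopic size $O(rR)=o(1)$. It is therefore likely for a Poisson sample on $\mathbb T^d$, in any fixed frame. It is also likely for $N$ independent points, because a Poisson sample has exactly $N$ points with probability at least $cN^{-1/2}$.

By Borel–Cantelli, the following holds almost surely. For every rational $(B,b,\tau)$ and all large $N$, a barrier exists in every frame of a fixed $N^{-10}$-net of frames of polynomial size. We work on this event, and on the almost sure event that $P_N$ becomes dense.

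**Lemma 9.** *Let $\phi$ be smooth near $(x_*,t_*)$, with $\nabla\phi(x_*,t_*)\ne0$. Suppose that along a subsequence there are sets $E_k\subset P_N$, for $k_N-R^2\le k\le k_N$, and points $p_N\in E_{k_N}$, such that:*

- *each point of $E_k$ has at least half of its neighbours in $E_{k-1}$, for $k>k_N-R^2$;*
- *$(p_N,k_Nh)\to(x_*,t_*)$;*
- *$\phi(q,kh)\ge\phi(p_N,k_Nh)$ for all $k<k_N$ and all $q\in E_k$ in a fixed neighbourhood of $x_*$.*

*Then $\partial_t\phi\le\mathsf M\phi$ at $(x_*,t_*)$.*

*Proof.* Choose frames in the net that approximate the origin $p_N$ and the vertical direction $-\nabla\phi(p_N,k_Nh)$. Pass to a subsequence along which they converge. At $(x_*,t_*)$, let $B_0$ be the horizontal Hessian of $\phi$ divided by $|\nabla\phi|$, and let $b_0=\partial_t\phi/|\nabla\phi|$.

If the claim fails, then $b_0>\operatorname{tr}B_0$. Choose rational $B>B_0$ and $b<b_0$ with $b>\operatorname{tr}B$.

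Let $-R^2\le k<0$, and let $q\in E_{k_N+k}$ satisfy $|y_q|\le R+2$ and $|a_q|\le3$. Taylor's formula gives
$$a_q\le r\big(\tfrac12y_q\cdot B_0y_q+c_db_0k\big)+o(\varrho).\tag{5.1}$$
We claim that every such $q$ satisfies $a_q\le u(k,y_q)$, provided $\tau$ is small.

If $k=-R^2$ or $|y_q|>R$, the quadratic part of $\varphi$ exceeds that in (5.1) by a fixed multiple of $\varrho$, and the claim follows. For the remaining points, use induction on $k$. If $a_q>u(k,y_q)$, then $|a_q|\le1$ by (5.1). Property (B) and the induction hypothesis show that fewer than half of the neighbours of $q$ lie in $E_{k_N+k-1}$. This is impossible, so the claim holds.

Finally, $a_{p_N}=o(\varrho)$, while $u(0,y_{p_N})=-\tau\varrho+o(\varrho)$. So (B) and the claim contradict $p_N\in E_{k_N}$. ∎

### 5.2. Passage to the limit

We use half-relaxed limits, as in [2], and two published facts about (1.1).

- By [1, Proposition 2.2], an upper semicontinuous function is a viscosity subsolution if the following holds whenever a smooth $\phi$ touches it from above: $\partial_t\phi\le\mathsf M\phi$ if $\nabla\phi\ne0$, and $\partial_t\phi\le0$ if both $\nabla\phi$ and $\nabla^2\phi$ vanish.
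- By the comparison principle [11], a bounded periodic subsolution lies below a bounded periodic supersolution if a continuous function separates their initial values.

Let $v^*(x,t)$ and $v_*(x,t)$ be the upper and lower limits of $v_k(p)$ as $N\to\infty$ and $(p,kh)\to(x,t)$. They are bounded by $\max|g|$. For any level $\alpha$, the sets $E_k=\{v_k\ge\alpha\}$ satisfy the first hypothesis of Lemma 9.

*Nonzero gradient.* Suppose that $v^*-\phi$ has a local maximum at $(x_*,t_*)$, with $t_*>0$ and $\nabla\phi\ne0$. We may assume the maximum is strict. Along a subsequence, $v_k(p)-\phi(p,kh)$ has maximum points $(p_N,k_N)$ over a fixed neighbourhood, with $(p_N,k_Nh)\to(x_*,t_*)$. Lemma 9 with $\alpha=v_{k_N}(p_N)$ gives $\partial_t\phi\le\mathsf M\phi$.

*Balls do not disappear too fast.* Fix $x_0$, $t'\ge0$ and $0<\varepsilon<1/4$, and put $k'=\lfloor t'/h\rfloor$. Suppose that $v_{k'}<\alpha$ on $B(x_0,\varepsilon)$ for all large $N$. Let
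$$\phi(x,t)=|x-x_0|^2+2d(t-t').$$
We claim that, for large $N$, $v_k(p)<\alpha$ whenever
$$k\ge k',\qquad kh\le t'+\frac{\varepsilon^2}{8d},\qquad\phi(p,kh)\le\frac{\varepsilon^2}2 .$$

Otherwise, take a first violation $(p_N,k_N)$ along a subsequence. Information travels at most $r$ per step, so $k_N-k'\ge\varepsilon/(5r)\gg R^2$. Some neighbour of $p_N$ lies in $E_{k_N-1}$, so $\phi(p_N,k_Nh)\to\varepsilon^2/2$. Hence $p_N$ stays away from $x_0$. Along a further subsequence, Lemma 9 gives $2d\le2(d-1)$, which is false.

The claim implies $v^*(\cdot,0)\le g$ and
$$v^*\Big(x_0,t'+\frac{\varepsilon^2}{16d}\Big)\le\max_{|x-x_0|\le\varepsilon}v^*(x,t').\tag{5.2}$$

*Vanishing gradient and Hessian.* Suppose that $\phi$ touches $v^*$ from above at $(x_*,t_*)$, with $t_*>0$, $\nabla\phi=0$ and $\nabla^2\phi=0$. Apply (5.2) with $x_0=x_*$ and $t'=t_*-\varepsilon^2/(16d)$. This gives $\partial_t\phi\cdot\varepsilon^2/(16d)\le o(\varepsilon^2)$, so $\partial_t\phi\le0$.

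Thus $v^*$ is a subsolution. The same argument applied to $-v_k$ shows that $v_*$ is a supersolution with $v_*(\cdot,0)\ge g$. Comparison gives $v^*=v_*=v$, which implies uniform convergence on bounded time intervals. ∎

## 6. Pinning by single votes

Call $S\subset P_N$ *stable* if each of its points has more than half of its neighbours in $S$. By induction,
$$\min_Sg\le v_k(p)\le\max_Sg\qquad\text{for all }p\in S\text{ and all }k .$$
So Theorem 1(b) follows if every point lies in a stable set of diameter at most $C/r_c$, in units of $r$. We may assume $r\le cr_c$, since otherwise (b) is trivial for large $C$.

The following proof uses the classical observation that majority updates decrease the number of cut edges. See [12], and [13] for the same deletion procedure.

**Proposition 10.** *Suppose $nr\le c$. For large $N$, with probability at least $1-N^{-2}$, every point lies in a stable set of diameter at most $C(n+\log^3N)$, in units of $r$.*

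*Proof.* Fix $p_0\in P_N$ and an integer $R$ with $rR\le1/8$. Start with $P_N\cap B(p_0,R)$. One at a time, delete any point that has at most half of its neighbours in the current set. What remains is stable. Suppose that $p_0$ is deleted. We bound $R$.

Let $Y$ be the complement of the final set, and put $Y_i=Y\cap B(p_0,i)$. Write $e(\cdot,\cdot)$ for the number of edges between two sets, and $\Delta$ for the maximal number of neighbours.

A point counts itself as a neighbour. So, when it is deleted, its other neighbours outside the current set outnumber those inside by at least one. Sum this over $Y_i$, for $i\le R$. Edges within $Y_i$ cancel, and we obtain
$$|Y_i|+e(Y_i,P_N\setminus Y)\le e(Y_i,Y\setminus Y_i).$$
Adding $e(Y_i,Y\setminus Y_i)$ to both sides gives
$$|Y_i|+e(Y_i,P_N\setminus Y_i)\le2\Delta\big(|Y_{i+1}|-|Y_i|\big).\tag{6.1}$$

If $n\le\log^2N$, then with the required probability $\Delta\le C\log^2N$ and $|P_N|\le2N$. By (6.1), $|Y_i|$ grows by a factor of at least $1+1/(2\Delta)$ at each step. Hence $R\le C\log^3N$.

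If $n\ge\log^2N$, divide the torus into cubes of side comparable to $1$, so small that points in equal or adjacent cubes are neighbours. With the required probability, each cube contains between $cn$ and $Cn$ points. In particular $\Delta\le Cn$.

Put $z_i=|Y_i|/n$, and let $f(Q)$ be the fraction of the points of a cube $Q$ that lie in $Y_i$. Counting edges within cubes and between adjacent cubes gives
$$e(Y_i,P_N\setminus Y_i)\ge cn^2\Big(\sum_{f(Q)\le1/2}f(Q)+\sum_{Q\sim Q'}|f(Q)-f(Q')|\Big)\ge cn^2\min\big(z_i,z_i^{1-1/d}\big).$$
Here the discrete Sobolev inequality bounds the second sum from below by $c\,\#\{f>1/2\}^{1-1/d}$.

Since $p_0$ was deleted, $z_1\ge c$. Thus (6.1) gives $z_{i+1}-z_i\ge cz_i^{1-1/d}$, and so $|Y_R|\ge cnR^d$. On the other hand, (6.1) at $i=R$ gives $|Y_R|\le Cn^2R^{d-1}$. Hence $R\le Cn$. ∎

For $d\ge3$ and $r\le cr_c$, we have $nr\le c$ and $n\le1/r_c$. This proves Theorem 1(b) for $d\ge3$. It also proves it for $d=2$ when $n\le N^{1/4}$.

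## 7. Collective pinning in the plane

For $d=2$ and $r\le r_c$, we have $n^{2/3}\le1/r_c$. The next result therefore completes the proof of Theorem 1.

**Proposition 11.** *Let $d=2$, $n\ge N^{1/4}$ and $n^{2/3}r\le c$. It is likely that every point lies in a stable set of diameter at most $Cn^{2/3}$, in units of $r$.*

We construct an arc that bulges outwards but does not retreat, and then surround a disc with such arcs. The arc is built from left to right by solving the equation of equilibrium. We may add convexity at will, because this helps the region below the arc. The key point is that adding convexity at well-chosen places makes the arc concave on average.

We use the local model with $D=1$, $\varphi=0$ and functions independent of time, so that $\mathcal K=K$. Integrals over $\mathbb X$ denote Riemann sums.

### 7.1. The noise along a line

For an integer $m$, let $\eta_j^m$ be the part of $\eta_j$ that comes from the strip $y_q\in[m,m+1)$. Call an affine function $\ell$ *tame at $m$* if $|\ell(m)|\le n$ and $|\ell'|\le1/100$. Put
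$$\Phi_m[\ell]=\sum_{j=0}^J\eta_j^m[\ell]$$
if $\ell$ is tame at $m$, and $\Phi_m[\ell]=0$ otherwise. This function of $x$ is supported in $[m-1,m+2]$. For fixed $\ell$, it is a centred Poisson sum over the strip.

It is likely that, for all $m$, all tame $\ell$ and all admissible $s$,
$$\|\Phi_m[\ell]\|\lesssim\sigma,\qquad\Big\|\sum_j\eta_j^m[U_{j-1}[s]]-\Phi_m[\ell]\Big\|\lesssim\sigma\Big(\sigma+\max_{[m-1,m+2]}|s-\ell|\Big)^{1/2}.\tag{7.1}$$
To see this, fix $s$ and $\ell$. The line is likely regular near the strip at every level, by Chernoff's bound. The proof of Lemma 3 applies to $\eta^m_j$ and involves only values on $[m-1,m+2]$. Let $e$ be the maximum of $|U_{j-1}[s]-\ell|$ there. The $j$-th difference is then at most
$$2\Lambda\sigma\min(\delta_j^{1/2},e\delta_j^{-1/2})\le2\Lambda\sigma\sqrt e .$$
Now use $\|U_{j-1}[s]-s\|\lesssim\sigma$, the net principle, and a polynomial net of lines.

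Put $X_m[\ell]=\int\Phi_m[\ell]$. For tame $\ell$, a point with $b=\ell(y_q)-a_q^J$ has weight
$$\frac1\nu\int_{|z|\le1}\Big\{H_J(b)-\frac12\sum_\pm H_J\big(b+\ell'z\pm\rho(z)\big)\Big\}\,dz$$
in this centred sum. The weight is $O(1/n)$, vanishes for $|b|\ge1.1$, and is at least $c/n$ for $b\in[\frac14,\frac12]$. Hence
$$\mathbb EX_m[\ell]^2\le C\sigma^2,\qquad\mathbb EX_m[\ell]^4\le C\sigma^4,$$
and $|X_m[\ell]|\le\Lambda\sigma$ is likely. For two tame lines with $|\ell(m)-\tilde\ell(m)|\ge3$, the weights have disjoint supports, so
$$\operatorname{Var}\big(X_m[\ell]-X_m[\tilde\ell]\big)\ge c\sigma^2.\tag{7.2}$$

### 7.2. A controlled recursion

Let $\psi=(K-I)x_+$. This function is even, nonnegative and supported in $[-1,1]$, where it equals $\frac14(1-|x|)^2+o(1)$. In particular,
$$\mu:=\int\psi=\tfrac16+o(1),\qquad\sum_{m\in\mathbb Z}\psi(x-m)\ge\tfrac19 .$$

Suppose we are given a line $\ell_m$ and a control $\alpha_m>0$. Let $c_m,c_m'$ be the unique numbers for which
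$$\chi_m=\Phi_m[\ell_m]+c_m\psi(\cdot-m)+c_m'\psi(\cdot-m-1)$$
has zero integral and zero first moment. Then $c_m+c_m'=-X_m[\ell_m]/\mu$, and $|c_m|+|c_m'|\lesssim\sigma$ by (7.1). Define
$$\ell_{m+1}(x)=\ell_m(x)+(c_m+\alpha_m)(x-m)+c_m'(x-m-1).\tag{7.3}$$

Put $L=\lceil n^{1/3}\rceil$. Group the steps into *stages* of $TL$ steps, where $T$ and $A$ below are large integer constants. In each stage, run (7.3) twice from the same initial line:

- **Option 0:** $\alpha_m=n^{-7/10}$ throughout.
- **Option 1:** $\alpha_m=n^{-7/10}+A/L^2$ for the first $L$ steps, and $\alpha_m=n^{-7/10}$ afterwards.

Keep the option with the smaller final slope. The initial line of a stage depends only on earlier strips.

**Lemma 12.** *There are constants $A,T$ and $0<c_1<C_1$ with the following property for large $n$. Suppose a stage starts from a given line with slope at most $1/200$ and height at most $n/2$ in absolute value. Then the expected change of slope over the stage lies in $[-C_1/L,-c_1/L]$. It is likely that the slope changes by at most $C\Lambda^2/L$ throughout the stage.*

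*Proof.* Number the steps from the start of the stage. For each option, the slope minus the accumulated control is a martingale. Azuma's inequality gives the last assertion, and makes it likely that both lines stay tame.

Let $V_m$ be $L$ times the difference of slopes, and $\Gamma_m$ the difference of heights, taking Option 1 minus Option 0. By (7.3), it is likely that
$$\Gamma_m=\frac1L\sum_{i<m}V_i+o(1)\qquad(m\le TL).$$
The process $V_m-A\min(m/L,1)$ is a martingale. Its increments have conditional variance at most $C/L$ and fourth moment at most $C/L^2$. In particular, its largest increment tends to zero in mean square. By (7.2), the conditional variance is at least $c/L$ when $\Gamma_m\ge3$ and both lines are tame. These constants do not depend on $A$ or $T$.

By Doob's inequality, we can fix $A$ so large that, with probability at least $0.9$,
$$0<V_L\le2A,\qquad\frac1L\sum_{i<L}V_i\ge5 .$$
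Condition on this event. Let $\tau$ be the first $m\ge L$ with $V_m\notin(-1/T,20A)$, capped at $TL$. It is likely that $\Gamma_m\ge3$ for $L\le m<\tau$. Optional stopping, applied to $V$ and to its square, gives
$$\mathbb P(V_\tau\ge20A)\le\frac{2A+1}{20A}+o(1)\le0.2,\qquad c(T-1)\,\mathbb P(\tau=TL)\le(21A)^2 .$$
Fix $T$ so large that $\mathbb P(\tau=TL)\le0.1$. Removing the conditioning, we get $\mathbb P(V_\tau\le-1/T)\ge1/2$.

The negative part $(V_m)_-$ is a submartingale for $m\ge L$. Hence
$$\frac1{2T}\le\mathbb E(V_{TL})_-\le C .$$
The chosen final slope equals that of Option 0 minus $(V_{TL})_-/L$. Under Option 0, the expected change of slope is $TLn^{-7/10}=o(1/L)$. The lemma follows. ∎

### 7.3. The arc

Put $M=\lceil\Lambda^7\rceil$ and $\mathsf h=TM^2/(8C_1)$. Start from $\ell_0(x)=-2\mathsf h+Mx/L$ and run $\lceil3M/c_1\rceil$ stages. Let $m_1$ be the total number of steps. On $[0,m_1]$ define
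$$\bar s(x)=\ell_0(x)+\sum_{0\le m<m_1}\big((c_m+\alpha_m)(x-m)_++c_m'(x-m-1)_+\big),$$
using the chosen options. Extend $\bar s$ to the rest of $\mathbb X$ by linear interpolation.

Apply Lemma 12 and Azuma's inequality over the stages, stopping if the hypothesis of the lemma fails. The fluctuation of $L\ell_m'$ around its accumulated drift is likely $O(\Lambda^3\sqrt M)=o(M)$. So, with $\xi=m/(MTL)$,
$$1-C_1\xi-o(1)\le\frac{L\ell_m'}M\le1-c_1\xi+o(1).$$
Slopes are then $\tilde O(n^{-1/3})$ and heights are $O(\mathsf h)$, so the stopping does not occur. Integrating, we find that at $x=\xi MTL$,
$$\xi-\tfrac12C_1\xi^2-o(1)\le\frac{\bar s(x)+2\mathsf h}{TM^2}\le\xi-\tfrac12c_1\xi^2+o(1).$$
With $x_*=MTL/C_1$, this gives
$$\bar s(0),\ \bar s(m_1)\le-2\mathsf h,\qquad\bar s(x_*)\ge(2-o(1))\mathsf h.\tag{7.4}$$

It remains to remove the error $\chi=\sum_m\chi_m$. The two vanishing moments give $|\hat\chi_m(\xi)|\lesssim\sigma\min(\xi^2,1)$. By Fourier inversion, $\|K^t\chi_m\|\lesssim\sigma(1+t)^{-3/2}$ for $t\le n$. By (2.1), only $O(1+\lambda\sqrt t)$ indices $m$ matter at a given point. Hence $\|K^t\chi\|\lesssim\sigma/(1+t)$.

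Therefore $w=\sum_{0\le t<\lfloor n\rfloor}K^t\chi$ satisfies
$$\|w\|\lesssim\sigma,\qquad(K-I)w=-\chi+\tilde O(1/n).$$
On $[1,m_1-1]$ we obtain
$$(K-I)(\bar s+w)=\sum_m\alpha_m\psi(\cdot-m)-\sum_m\Phi_m[\ell_m]+\tilde O(1/n).\tag{7.5}$$

Put $s=K^{t_0}(\bar s+w)$, which is admissible, and $u=U_J[s]$. For $t_0+2\le m\le m_1-t_0-2$, we have $|s-\ell_m|\lesssim\sigma$ on $[m-1,m+2]$. By (7.1),
$$Z_J[s]=\sum_m\Phi_m[\ell_m]+\tilde O(n^{-3/4})\qquad\text{on }[2t_0,m_1-2t_0].$$
Combining this with (3.1) and (7.5) gives, on $[3t_0,m_1-3t_0]$,
$$S_J[u]=K^{t_0}\big[(K-I)(\bar s+w)+Z_J[s]\big]+\tilde O(1/n)\ge\tfrac19n^{-7/10}-\tilde O(n^{-3/4}).$$

Since $\operatorname{osc}u\lesssim n^{-1/3}$, Lemma 4 applies with $\beta=\tilde O(1/n)$. Also $\|u-\bar s\|=o(1)$. In view of (7.4), it is likely that there is a function $u$ on $[0,m_1]$ with these properties:

1. $|u|\le C\mathsf h$ everywhere, $u\ge\mathsf h$ within distance $2$ of $x_*$, and $u\le-\mathsf h$ within distance $3t_0$ of the endpoints.
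2. If $3t_0\le y_p\le m_1-3t_0$ and $-\mathsf h\le a_p\le u(y_p)$, then more than half of the neighbours $q$ of $p$ satisfy $a_q\le u(y_q)$.

As in Section 5.1, this transfers to $P_N$ in any $N^C$ prescribed frames.

### 7.4. Proof of Proposition 11

We have $m_1^2/\mathsf h\le Cn^{2/3}$, because the factors $M$ cancel. So we can choose $R=Cn^{2/3}$ with $(m_1+2)^2/R\le\mathsf h/2$. Cover the torus by at most $N^C$ discs of radius $R$, and consider one of them.

Choose points on its boundary with spacing at most $1$. For each, take the frame in which that point is $(x_*,0)$ and the vertical direction is the outer normal. Let $u$ be the arc in that frame, and define the *cap*
$$\{q\in P_N:\ 0\le y_q\le m_1,\ -\mathsf h\le a_q\le u(y_q)\}.$$
Let $S$ be the union of the caps and the sample points in the disc. Its diameter is at most $4R$. We show that it is stable.

Let $p\in S$. If all neighbours of $p$ lie in the disc, there is nothing to prove. Otherwise $p$ belongs to a cap, because by property 1 the caps contain all points of the disc within distance $1$ of its boundary.

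In the frame of that cap, the boundary of the disc stays above height $-\mathsf h/2$ over $[-2,m_1+2]$. Since $p$ has a neighbour outside the disc, $a_p\ge-\mathsf h/2-1$. Hence $u(y_p)>-\mathsf h$, and property 1 places $y_p$ at distance more than $3t_0$ from the endpoints. By property 2, more than half of the neighbours of $p$ lie below the arc. They have height at least $-\mathsf h$, so they belong to the same cap.

Thus $S$ is stable. This proves Proposition 11, and Theorem 1(b) follows by Borel–Cantelli. ∎
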